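\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\range}{\operatorname{Range}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\iip}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf Orthogonality of Smooth Spin Network States by Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P\to M$ be a smooth principal bundle whose structure group $G$ is
compact, connected and semisimple. Baez and Sawin proved that a spin
network state is orthogonal to every spin web state with a different
range, and used this to average spin networks over smooth
diffeomorphisms. We give a short proof starting from the definitions. A
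`twist' inserts an element of $G$ into the holonomy along one germ of a
curve. By compactness some measure on the space of generalized
connections is invariant under all twists, and any such measure is the
uniform measure. Orthogonality then follows by averaging over one twist
at a time. We also recover the inner product on
diffeomorphism-invariant states.
\end{abstract}

\section*{Introduction}

In loop quantum gravity, states are functions of the holonomies of a
connection, and one solves the diffeomorphism constraint by summing the
translates of a spin network state \cite{ALMMT}. The sum makes sense
because all but finitely many translates are orthogonal to any given
cylinder function. For real-analytic curves this is easy to see, since
any two graphs lie in a third. Smooth curves may meet and separate
infinitely often, and Baez and Sawin \cite{BS1} introduced `webs' to
handle them. The key result of their second paper \cite[Theorem 1]{BS2}
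says that a spin web state which is not orthogonal to a spin network
state is itself a spin network state on the same graph.

Let us recall what goes into their proof. It is brief, but it stands on
four earlier results. First, any two webs have a common refinement, in
which the bases of one of them remain bases. Second, the holonomies
attainable on a web with $n$ edges form a Lie subgroup of $G^n$. Third,
the Haar measures on these subgroups are compatible with refinement, and
so define a `uniform measure'. These three come from \cite{BS1}. Fourth,
by a theorem of Lewandowski and Thiemann \cite{LT}, the subgroup is all
of $G^n$. The inner product is then computed in a common refinement. The
more general orthogonality theorem \cite[Theorem IV.1]{LT} is also
proved in a common refinement, and the later constructions of the
measure by Fleischhack \cite{F1} and Tlas \cite{T} rest on refinement
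theorems as well.

We use a symmetry instead. In Section 1 we let the group of `twists' act
on generalized connections, and obtain uniform measure as an invariant
measure. There is no compatibility to check and no Lie subgroup to
identify. In Section 2 we prove the theorem, without ever putting the
two states on a common web. If a germ of a curve lies in exactly one
edge of the first state and in no edge of the second, then averaging
over the twists at that germ kills the first state and fixes the second.
The theorem amounts to using this remark at the initial points of the
edges, and then at their interior points. In Section 3 we deduce the
other theorem of \cite{BS2}, on group averaging.

To speak of {\em the} uniform measure presupposes that there is only
one. So that nothing is taken on trust, Section 4 gives a short proof of
this too, through the plain existence of refinements, with no condition
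on bases. For the orthogonality theorem its only role is to confirm that
our measure is that of \cite{BS2}. We assume no result on webs from the
literature. About $G$ we use Haar measure, the Peter--Weyl theory, the
surjectivity of the exponential map, and the equality $G=[G,G]$.

Several ingredients are borrowed. Twists are the modifications of
generalized connections introduced by Fleischhack \cite{F1}, who also
showed that maps of this kind preserve uniform measure once it has been
constructed \cite{F3}. Their generators appear in the work of Ashtekar
and Lewandowski \cite{AL} on the analytic category, as does the idea
that self-adjointness of the momenta singles out the measure.
Proposition 1 can be deduced from the density theorem in \cite{F2}. The
commutator step in our direct proof is a group version of the one in
\cite[Theorem II.1]{LT}, known in group theory as Ribet's lemma.
Proposition 2 is noted in the proof of \cite[Lemma IV.2]{LT}. What we
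contribute is the order of the argument: the symmetry comes first, and
both the measure and the orthogonality are read off from it.

\section{Twists and uniform measure}

Throughout, $G$ is a compact connected semisimple Lie group and $P\to M$
is a smooth principal $G$-bundle over a paracompact manifold. Curves are
piecewise smooth and immersed on each piece. An {\em arc} is an
injective curve, which we identify with its oriented range. Every curve
is a finite product of arcs. In a product $ba$, the curve $a$ is
traversed first.

Choose a point in each fiber of $P$. A smooth connection $A$ then
assigns a holonomy $A(c)\in G$ to each arc $c$, and
\[
A(c^{-1})=A(c)^{-1},\qquad A(ba)=A(b)A(a)
\]
whenever $ba$ is an arc. Let $\mathcal M$ be the set of all maps from
arcs to $G$ obeying these two rules. It is compact in the product
topology. The space $\Ab$ of {\em generalized connections} is the
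closure in $\mathcal M$ of the smooth connections. A {\em cylinder
function} is a continuous function of finitely many holonomies. By the
Stone--Weierstrass theorem these are dense in $C(\Ab)$, so $\Ab$ is the
spectrum used in \cite{BS2}. By a {\em measure} we mean a regular Borel
probability measure.

Two arcs have the same {\em germ} if they share an initial subarc. We
write $[c]$ for the germ of $c$, and call it a germ {\em at} the initial
point of $c$. A germ {\em lies in} a set if some arc representing it
does. By connectedness,
\begin{equation}\label{germ}
\text{if an arc $c$ starts at $p$, the only germ at $p$ lying in $c$ is
$[c]$.}
\end{equation}

A {\em twist} is a function $k$ from germs to $G$ that equals $1$ on all
but finitely many germs. It acts on $\mathcal M$ like a gauge
transformation that depends on germs rather than points:
\[
(kA)(c)=k([c^{-1}])\,A(c)\,k([c])^{-1}.
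\]
We use this formula when $k=1$ on all germs at interior points of $c$. A
general arc is cut into finitely many such pieces, and the results are
multiplied. Further cuts only insert factors equal to $1$, so this
defines an action of the group of twists. For each finite set $S$ of
germs, the twists supported in $S$ form a compact group $G^S$ acting
continuously. A twist supported on one germ $\kappa$ inserts a single
factor $k(\kappa)^{\pm1}$ into $A(c)$ if $\kappa$ lies in $c$, and
otherwise leaves $A(c)$ alone.

\begin{proposition}
Twists map $\Ab$ to itself.
\end{proposition}

\begin{proof}
It suffices to treat a twist $k$ supported on one germ $\kappa$, say at
$p$, and to show that $kA\in\Ab$ for a dense set of $A$. Trivialize $P$
near $p$, compatibly with the chosen point over $p$. Cutting off a
smooth connection form in smaller and smaller balls about $p$ changes
each holonomy less and less. So we may assume that $A$ is smooth and
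that its form vanishes on a neighborhood $U$ of $p$.

We must approximate $kA$ on finitely many arcs by a smooth connection.
After cutting and reversing them, we may assume that they are arcs
missing $p$, together with arcs $c_1,\dots,c_n$ in $U$ that start at $p$
and have distinct germs, with $[c_1]=\kappa$. For a
$\mathrm{Lie}(G)$-valued 1-form $\alpha$ with compact support in
$U\setminus\{p\}$, let $h(\alpha)\in G^n$ list its holonomies along the
$c_i$, so that
\[
(A+\alpha)(c_i)=A(c_i)\,h_i(\alpha).
\]
Let $H\subseteq G^n$ be the closed set of all limits of sequences
$h(\alpha_m)$ in which the supports of the $\alpha_m$ shrink to $p$.
Such forms eventually vanish along the arcs missing $p$, so we need only
show that $H$ contains $G\times1\times\dots\times1$.

Given $\alpha$, we have $h(\alpha+\beta)=h(\alpha)h(\beta)$ for all
$\beta$ supported close enough to $p$. Thus $H$ is a closed submonoid of
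a compact group, and hence a subgroup. Consider its normal subgroups
$H_1=H$ and $H_j=\{x\in H: x_j=1\}$ for $j\ge2$. By (\ref{germ}), for
$j\geq 2$ the arc $c_1$ has points off $c_j$ arbitrarily near $p$. A
bump form at such a point has $h_j=1$, while $h_1$ is arbitrary because
$\exp$ is onto. Passing to convergent subsequences, we see that every
$H_j$ projects onto the first factor $G$. (For $H_1$, put the bumps at
any points of $c_1$ tending to $p$.) If two normal subgroups project
onto $G$, so does their intersection, since it contains their
commutators and $G=[G,G]$. Hence $H_1\cap\dots\cap H_n$ projects onto
$G$, as required.
\end{proof}

Next we recall the definitions of \cite{BS2}. The {\em range} of a
finite family of arcs is their union. A point of the range is {\em
regular} if it is not an endpoint or corner of any member and the range
is an embedded interval near it. Its {\em type} is the set of members
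containing it. Every open subarc of a member contains an open subarc $I$
of regular points. Indeed, shrink it until it avoids all endpoints and
corners and, for each member $c$, either lies in $c$ or misses $c$. The
sets $c\setminus I$ are then compact, so near each of its points $I$ is
the whole range.

A {\em tassel} with {\em base} $p$ is a finite family of arcs starting
at $p$ such that:
\begin{itemize}
\item[(a)] some contractible open set contains them all;
\item[(b)] they can be parametrized, starting at time $0$, so that no
point is visited at two different times;
\item[(c)] if two of them have a common point besides $p$, they have
such points arbitrarily near $p$;
\item[(d)] the type of any regular point recurs arbitrarily near $p$;
\item[(e)] their ranges are distinct.
\end{itemize}
A {\em web} is a finite collection of tassels, none containing the base
of another, such that arcs from two different tassels meet only at
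endpoints, and near any such meeting point the two tassels together form
an embedded interval. The arcs are its {\em edges}, and their endpoints
are its {\em vertices}.

\begin{proposition}
The germ $[e]$ of an edge of a web lies in no other edge.
\end{proposition}

\begin{proof}
Suppose $[e]$ lies in the edge $f$. Then $f$ contains the base at which
$e$ starts, so it belongs to the same tassel, and by (\ref{germ}) $e$
and $f$ coincide near the base. By (d), each regular point of the tassel
lies on both or on neither. Regular points are dense in both, so $e=f$
by (e).
\end{proof}

A measure on $\Ab$ is {\em uniform} if, for every web, the holonomies
along the edges are independent and Haar distributed. This is the
property that defines the measure in \cite{BS2}.

\begin{proposition}
There is a measure on $\Ab$ invariant under all twists, and every such
measure is uniform.
\end{proposition}

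\begin{proof}
For a finite set $S$ of germs, the $G^S$-invariant measures form a
weak-$*$ compact set. It is nonempty, since by Proposition 1 we may
average a point mass over $G^S$. These sets decrease as $S$ grows, so
they have a common element.

Now take a web with edges $e_1,\dots,e_n$. The germs $[e_i]$ are
distinct by Proposition 2, and an edge meets the set of bases only at
its own initial point. So twisting at these germs multiplies
$(A(e_1),\dots,A(e_n))$ on the right by an arbitrary element of $G^n$.
Under an invariant measure the distribution of this $n$-tuple is
therefore right invariant, that is, Haar.
\end{proof}

Fix a twist-invariant measure $\mu_0$, and write $\ip{\cdot,\cdot}$ for
the inner product of $L^2(\Ab,\mu_0)$. We verify in Section 4 that there
is no other uniform measure.

\section{Orthogonality of spin webs and spin networks}

A {\em spin web} $W$ is a web with a nontrivial irreducible
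representation $\rho_e$ on each edge and, at each vertex, an intertwiner
from the tensor product of the incoming representations to that of the
outgoing ones. Contracting the matrices $\rho_e(A(e))$ with the
intertwiners gives the {\em state} $\Psi_W(A)$. A {\em graph in $M$} is
a finite union of embedded closed intervals meeting only at endpoints. A
{\em spin network} is a spin web whose range is a graph in $M$, and its
state is said to be {\em supported} on that graph.

The intertwiners play no part in this section. If $E$ is a set of edges
of a web, define a {\em monomial on $E$} to be a function
\[
F(A)=\prod_{e\in E}m_e(A(e)),
\]
where each $m_e$ is a matrix coefficient of a nontrivial irreducible
representation. Then $\Psi_W$ is a linear combination of monomials on
the set of all edges of $W$.

\begin{proposition}
Let $F$ and $F'$ be monomials on sets $E$ and $E'$ of edges of two webs,
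with $\ip{F',F}\ne0$. Then a germ lying in exactly one member of $E$
lies in some member of $E'$.
\end{proposition}

\begin{proof}
Suppose $\kappa$ lies in $e\in E$, in no other member of $E$, and in no
member of $E'$. Twisting by $g$ at $\kappa$ preserves $\mu_0$, fixes
$F'$, and fixes every factor of $F$ except $m_e(A(e))$. That factor
becomes $m_e(ug^{\pm1}v)$, with $u$ and $v$ independent of $g$. Since
$\int_G m_e(ug^{\pm1}v)\,dg=0$, averaging over $g$ gives $\ip{F',F}=0$.
\end{proof}

\begin{theorem}
Let $\Gamma$ be a spin network and $W$ a spin web with
$\ip{\Psi_\Gamma,\Psi_W}\ne0$. Then $\Gamma$ and $W$ have the same
range. Thus $W$ is a spin network, and the two states are supported on
one and the same graph in $M$.
\end{theorem}

\begin{proof}
It suffices to show that if monomials on $E$ and $E'$ are not
orthogonal, and $X=\range(E')$ is a graph in $M$, then $\range(E)=X$.

By Propositions 2 and 4, $[e]$ lies in $X$ for every $e\in E$. We claim
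that distinct $e,f\in E$ therefore meet only at endpoints. This is part
of the definition of a web unless they belong to one tassel, say with
base $p$. Near $p$, the graph $X$ consists of finitely many arcs that
start at $p$ and are otherwise disjoint. By connectedness $e$ and $f$
each begin along one of these, and by (\ref{germ}) along different ones,
since $[e]\ne[f]$. So near $p$ they meet only at $p$, and by (c) they
meet nowhere else. This proves the claim. It holds for $E'$ too, since
the germs of its members certainly lie in $X$.

Now let $x$ be an interior point of some $e\in E$. By the claim, the
germ at $x$ of the remainder of $e$ lies in no other member of $E$. So
$x\in X$ by Proposition 4. Taking closures gives
$\range(E)\subseteq\range(E')$, and exchanging $E$ and $E'$ in this
paragraph gives the reverse inclusion.
\end{proof}

\section{The diffeomorphism-invariant inner product}

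Let $\D$ be any group of diffeomorphisms of $M$ that lift to
automorphisms of $P$. It acts on gauge-invariant cylinder functions,
with $\phi\Psi_W=\Psi_{\phi W}$. The action preserves the inner product,
since an automorphism of $P$ takes uniform measures to uniform measures
and so fixes $\mu_0$. For a graph $X$ in $M$, let $V_X$ be the span of
the spin network states supported on $X$. By Theorem 1, the span $V$ of
all spin network states is the orthogonal direct sum of the $V_X$.

Removing the finitely many points near which $X$ is not a smoothly
embedded open interval leaves finitely many open intervals and circles.
Let $\D_X$ consist of the elements of $\D$ preserving each of these
points, intervals and circles, orientations included. The stabilizer of
$X$ permutes the oriented pieces with kernel $\D_X$, so $\D_X$ is a
normal subgroup of it with finite index $n_X$.

Each $\phi\in\D_X$ acts trivially on $V_X$. Indeed, $\phi|_X$ is
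homotopic to the identity within $X$, and holonomy along a curve in a
graph depends only on its homotopy class in the graph. So
$A(\phi c)=u_yA(c)u_x^{-1}$ for an arc $c$ in $X$ from $x$ to $y$, where
$u_x$ is the holonomy along the track of $x$ under the homotopy. The
factors $u_x$ cancel against the intertwiners.

Following \cite{ALMMT,BS2}, for $\Phi\in V_X$ and $F\in V$ set
\begin{equation}\label{avg}
\iip{\Phi,F}=\sum_{\phi\in\D/\D_X}\ip{\phi\Phi,F},
\end{equation}
with one term for each coset, and extend additively to all $\Phi\in V$.
The sum is finite by Theorem 1, since at most $n_X$ cosets carry $X$ to
any given graph. The next result is \cite[Theorem 2]{BS2}, and our
argument is a condensed form of the one given there.

\begin{theorem}
The sesquilinear form $\iip{\cdot,\cdot}$ on $V$ is Hermitian and
positive semidefinite. Its null space is the span $N$ of the vectors
$\Phi-\psi\Phi$ with $\Phi\in V$ and $\psi\in\D$.
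\end{theorem}

\begin{proof}
Reindexing (\ref{avg}), and using $\D_{\psi X}=\psi\D_X\psi^{-1}$, we
find
\begin{equation}\label{inv}
\iip{\psi\Phi,F}=\iip{\Phi,F}=\iip{\Phi,\psi F}.
\end{equation}
So the form descends to $V/N$. Choose one graph in each $\D$-orbit. By
translating and then averaging, we can write any vector modulo $N$ as a
finite sum $\sum\Phi_X$ over the chosen graphs, with $\Phi_X\in V_X$
fixed by the stabilizer of $X$. For two such sums, Theorem 1 gives
\[
\iip{\textstyle\sum\Phi_X,\sum\Phi'_X}=\sum_X n_X\ip{\Phi_X,\Phi'_X},
\]
which is Hermitian and positive definite.
\end{proof}

The completion of $V/N$ is the diffeomorphism-invariant Hilbert space
$\mathcal H_{\rm diff}$. Its elements also act on cylinder functions. By
Proposition 5 below, the cylinder functions of a given finite family of
curves are functions of the edge holonomies of a single web. By the
Peter--Weyl theorem they are uniform limits of linear combinations of
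monomials on sets of its edges. By the proof of Theorem 1 they are
orthogonal to $V_Y$ unless $Y$ is one of the finitely many graphs that
are unions of these edges. Hence (\ref{avg}) and (\ref{inv}) extend to
every gauge-invariant cylinder function $F$ of the family. Writing
$\Phi$ modulo $N$ as in the last proof, we get
\[
|\iip{\Phi,F}|\le\Bigl(\sum_Y n_Y^{1/2}\Bigr)\,
\iip{\Phi,\Phi}^{1/2}\,\|F\|_\infty ,
\]
where $Y$ runs over these finitely many graphs. So each vector of
$\mathcal H_{\rm diff}$ defines a diffeomorphism-invariant functional on
gauge-invariant cylinder functions, continuous in the inductive limit
topology. The functional determines the vector, because $V/N$ is dense.

\section{Uniqueness of uniform measure}

This section uses only the definitions in Section 1 and the remark there
on regular points. The first assertion below is
\cite[Proposition 1]{BS1}. As in that paper, we cover the curves by
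small tassels and trim the overlaps. We avoid the step of merging
tassels by choosing the largest ball first, as in the covering lemmas of
Vitali and Besicovitch.

\begin{proposition}
Given finitely many curves, there is a web such that each of them is a
product of its edges and their inverses. Consequently $\mu_0$ is the
only uniform measure.
\end{proposition}

\begin{proof}
The second assertion follows from the first, since uniformity then
determines the integral of every cylinder function. For the first, we
may assume that the curves are smooth arcs $c_1,\dots,c_n$, with range
$R$. Fix a Riemannian metric. Given $p\in R$, cut the arcs through $p$
at $p$ and orient the pieces away from $p$. Call these the {\em rays} of
$p$. There are finitely many rays, so every sufficiently small closed
ball about $p$ has the following properties:
\begin{itemize}
\item[(i)] it lies in a normal coordinate ball, misses the $c_l$ not
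containing $p$, and contains no endpoint of any $c_l$ except possibly
$p$;
\item[(ii)] it meets each ray in an initial subarc, smoothly
parametrized by distance from $p$;
\item[(iii)] two rays meeting in the punctured ball meet there
arbitrarily near $p$, and the set of rays through any regular point of
the punctured ball recurs at regular points arbitrarily near $p$.
\end{itemize}
Choose $r(p)\in\{1,\frac12,\frac13,\dots\}$ so that these hold for all
radii up to $r(p)$.

Choose $p_1,p_2,\ldots\in R$ in turn, with $p_j$ maximizing $r$ among
the points not covered by the open balls of radius $r(p_i)$ about $p_i$,
$i<j$. Then $d(p_i,p_j)\ge r(p_i)\ge r(p_j)$ for $i<j$. The process
stops. Otherwise compactness would force $r(p_j)\to0$, each $q\in R$
would be covered once $r(p_j)<r(q)$, and finitely many of the balls
would cover $R$ after all. The points of a ray that are not regular are
nowhere dense in it. So by shrinking the radii slightly we get open
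balls $B_j$ that still cover $R$, whose boundary spheres meet $R$ only
in regular points, and with $p_i\notin\overline B_j$ for $i\ne j$. Put
\[
R_j=(R\cap B_j)\setminus\bigcup_{i<j}\overline B_i .
\]
These sets are disjoint and open in $R$, and they cover $R$ except for
finitely many points of the spheres.

Each $R_j\cap c_l$ is empty or an interval containing $p_j$. Indeed, it
is obtained from the interval $B_j\cap c_l$ by removing intervals
$\overline B_i\cap c_l$, each of which misses $p_j$ and, if nonempty,
contains the point $p_i\notin B_j$. So $R_j$ meets each ray of $p_j$ in
a half-open initial segment. Let $T_j$ be the set of closures of these
segments. Every $c_l$ is then a product of members of the $T_j$ and
their inverses.

Each $T_j$ is a tassel with base $p_j$. Conditions (a) and (b) follow
from (i) and (ii), and (e) holds because $T_j$ has no repetitions.
Conditions (c) and (d) follow from (iii), since on the open set $R_j$
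the members of $T_j$ agree with the rays. Finally, the far endpoint of a
member of $T_j$ lies in none of the $R_i$, and so is a regular point of
$R$. Two tassels can meet only at such points, and there they occupy
opposite halves of an embedded interval. In particular neither contains
the base of the other. Thus the $T_j$ form a web.
\end{proof}

\end{document}
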